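\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Open problem}

\def\G{\mathcal{G}}
\def\Y{\mathcal{Y}}
\def\oU{\overline{U}}
\DeclareMathOperator{\inc}{inc}

\title{The dimension of dense random graph orders and the minimum number of incomparable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_{\G(n,p)}$ be the partial order generated by the random graph $\G(n,p)$, and let $\lambda=\sqrt{\log n/\log(1/(1-p))}$. For constant $p$, Bollob\'as and Brightwell showed in 1997 that its dimension lies between $(1-o(1))\lambda$ and $(\sqrt{4/3}+o(1))\lambda$. We close this gap by proving that the dimension is $\lambda+O(\log\log n)$, and we show that it remains asymptotic to $\lambda$ whenever $(\log\log n)^4/\log n\ll p\le 1-n^{-o(1)}$. We also solve the related extremal problem for all large $d$: a poset of dimension $d$ has at least $d^2$ incomparable pairs, and the standard example is essentially the only one that attains this bound. Both results come from a new upper bound on the dimension of a poset in terms of the suborders above and below a maximum antichain.
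\end{abstract}

\section{Introduction}

The dimension of a partially ordered set (poset), introduced by Dushnik and Miller~\cite{DM}, is the least number of linear extensions whose intersection is the poset. Random constructions have long been used to study it, notably the random bipartite orders of Erd\H{o}s, Kierstead and Trotter~\cite{EKT}. This paper concerns a model due to Barak and Erd\H{o}s~\cite{BE}. Direct each edge of $\G(n,p)$ towards its larger end, and declare $i$ to be below $j$ if some directed path leads from $i$ to $j$. The resulting poset $P_{\G(n,p)}$ on $[n]$ is called a random graph order. Throughout the paper we write
\[
q=1-p,\qquad \theta=\log(1/q),\qquad \lambda=\sqrt{\frac{\log n}{\theta}}.
\]
Albert and Frieze~\cite{AF} gave the first bounds on $\dim P_{\G(n,p)}$ for constant $p$. The best bounds known to us in the dense range are the following, from~\cite{BB}.

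\begin{thm}[Bollob\'as and Brightwell]\label{thm:BB}
Asymptotically almost surely (a.a.s.) the following statements hold.
\begin{enumerate}[(a)]
\item If $1/\log\log n\ll p\le 1-1/\sqrt{\log n}$, then
\[
(1-o(1))\lambda\le \dim P_{\G(n,p)}\le \big(\sqrt{4/3}+o(1)\big)\lambda .
\]
\item If $\log n/n\le p\ll 1/\log n$, then $\dim P_{\G(n,p)}=\Theta(1/p)$.
\end{enumerate}
\end{thm}

Gao and Kumar~\cite{GK} recently treated the sparse range around $p=1/n$. The gap in part (a) has remained, even for $p=1/2$.

The gap comes from a deterministic question. A dense random graph order breaks into short pieces stacked on top of one another, so its dimension is decided by the least unlikely way in which a short piece can have dimension $d$. Two antichains of size $d$, one above the other, occur with probability about $q^{d^2}$ and can have dimension close to $d$. Setting $nq^{d^2}=1$ gives $d=\lambda$. In the other direction, the classical inequalities of Hiraguchi~\cite{Hir} and Trotter~\cite{Tro75} show that a poset of dimension $d$ has an antichain of size at least $d$, and two more antichains, one above and one below it, of total size at least $d-1$. These guarantee only about $3d^2/4$ incomparable pairs, which accounts for the constant $\sqrt{4/3}$.

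How few incomparable pairs can a poset of dimension $d$ have? Let $f(d)$ denote the minimum. The standard example $S_d$ has elements $\alpha_1,\ldots,\alpha_d,\beta_1,\ldots,\beta_d$, and its only relations are $\alpha_i<\beta_j$ for $i\ne j$. It has dimension $d$ and $d^2$ incomparable pairs, so
\[
(3/4-o(1))d^2\le f(d)\le d^2 ,
\]
and we know of no better asymptotic bounds. The problem of determining $f(d)$ is not ours. We recall it from~\cite{BB} and Trotter's survey~\cite{Tro94}, together with work of Qin on small $d$, although we have not been able to re-examine those accounts and our proofs do not use them. Recent extremal results on dimension involve other parameters, such as the number of elements~\cite{BHPT,BHKPTW} or the maximum degree of the comparability graph~\cite{GMNS}.

In this paper we show that the lower bound in Theorem~\ref{thm:BB}(a) is the correct one, and that $f(d)=d^2$ for all large $d$. See Theorems~\ref{thm:extremal} and~\ref{thm:random} in Section~\ref{sec:results}.

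\subsection{Preliminaries and notation}

Let $P$ be a finite poset on $V$. We write $x\parallel y$ if $x$ and $y$ are incomparable, and $\inc(P)$ for the number of unordered incomparable pairs. For sets, $X\parallel Y$ and $X<Y$ mean that the relation holds for all $x\in X$ and $y\in Y$. For $S\subseteq V$, let $P[S]$ be the induced suborder, let $w(S)$ be its width, and let $w_2(S)$ be the largest size of a union of two antichains in it. Let $D[S]$ and $U[S]$ be the down-set and the up-set generated by $S$; both contain $S$. We write $D[x]$ and $U[x]$ when $S=\{x\}$, and put $\oU[x]=V\setminus U[x]$.

It is convenient to describe a linear extension by some of its initial segments. A \emph{flag} is a family of down-sets that is totally ordered by inclusion. A down-set $I$ \emph{reverses} an ordered incomparable pair $(\alpha,\beta)$ if $\beta\in I$ and $\alpha\notin I$, and a flag reverses the pair if one of its members does. Thus $\oU[\alpha]$ and $D[\beta]$ both reverse $(\alpha,\beta)$. Note that
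\begin{equation}\label{eq:nest}
x\le y\ \Rightarrow\ D[x]\subseteq D[y]\ \text{ and }\ \oU[x]\subseteq\oU[y];
\qquad\quad
x\not\le y\ \Rightarrow\ D[y]\subseteq \oU[x].
\end{equation}
In particular, each chain $\Gamma$ gives two flags, $\Gamma^\uparrow=\{\oU[x]:x\in\Gamma\}$ and $\Gamma^\downarrow=\{D[y]:y\in\Gamma\}$. The next lemma is standard, and parts (b) and (c) go back to Hiraguchi~\cite{Hir}.

\begin{lemma}\label{lem:flags}
\begin{enumerate}[(a)]
\item $\dim P$ is the least positive number of flags that together reverse all ordered incomparable pairs.
\item $\dim P\le w(V)$.
\item $\dim P\le \dim P[V\setminus S]+2w(S)$ for every $S\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The initial segments of a linear extension form a flag, and every flag consists of initial segments of some linear extension. This gives (a). For (b), use the flags $\Gamma^\uparrow$ over a Dilworth partition of $V$ into chains. For (c), use $\Gamma^\uparrow$ and $\Gamma^\downarrow$ over a Dilworth partition of $S$, and turn the flags for $P[V\setminus S]$ into flags of $P$ by replacing each member $I$ with $D[I]$.
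\end{proof}

We need the following case of the theorem of Greene and Kleitman~\cite{GrK} on simultaneously saturated partitions.

\begin{thm}[Greene and Kleitman]\label{thm:GrK}
Every $S\subseteq V$ has a partition into $w(S)$ chains $\Gamma$ such that $\sum_\Gamma\min\{|\Gamma|,2\}=w_2(S)$.
\end{thm}

We call the element of a one-element chain a \emph{single}. The partition in Theorem~\ref{thm:GrK} has exactly $2w(S)-w_2(S)$ singles. We also use Ore's defect form of Hall's theorem~\cite{Ore}: if a maximum matching of a bipartite graph misses $\ell$ vertices of one side, then some subset $W$ of that side has exactly $|W|-\ell$ neighbours.

Given a maximum antichain $A$, we always write
\[
a=|A|,\qquad D=D[A]\setminus A,\qquad U=U[A]\setminus A .
\]
The sets $D$, $A$ and $U$ partition $V$, and every set between $D$ and $D\cup A$ is a down-set. A \emph{cross pair} is an unordered incomparable pair whose elements lie in different parts. The two \emph{basic flags} start from $D$ and add the elements of $A$ one at a time, in opposite orders. They reverse every $(\alpha,\beta)$ with $\alpha\notin D$ and $\beta\notin U$.

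\subsection{Main results}\label{sec:results}

Our approach resembles the method of Gao and Kumar~\cite{GK}. They cut a poset along a set $S$ into the suborders on $D[S]$, $U[S]$ and $V\setminus S$, order each piece separately, and concatenate the orderings. This bounds the dimension by a sum over the pieces, and it lets them set aside the few elements that spoil a bound valid for the rest.

We cut along a maximum antichain. Adding the costs of the pieces gives
\[
\dim P\le w(D)+w(U)+2,
\]
as the basic flags and the flags $\Gamma^\uparrow$ and $\Gamma^\downarrow$ over chain partitions of $D$ and $U$ show. This is essentially Trotter's inequality~\cite{Tro75}, and it is too weak for our purpose. The new step is to let one linear extension serve a chain of $D$ and a chain of $U$ at once. The main obstacle is an element of $A$ that is incomparable with members of both chains, since it would have to be both low and high in that extension. We deal with such elements separately, using spare room in the other extensions. This leads to the following bound.

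\begin{thm}\label{thm:decomposition}
Let $A$ be a maximum antichain of a poset $P$, and let
\[
k=\max\Big\{w(D),\ w(U),\ \frac{w_2(D)+w_2(U)}{2}\Big\}.
\]
There are an integer $\ell\ge0$ and sets $W\subseteq D\cup U$ and $A'\subseteq A$ with $|W|\le a$, $W\parallel A'$ and $|W||A'|\ge \ell a$, such that
\[
\dim P\le \frac{a+k+\ell}{2}+5 .
\]
\end{thm}

Our first application is to the extremal problem.

\begin{thm}\label{thm:extremal}
Let $P$ be a poset of dimension $d$.
\begin{enumerate}[(a)]
\item $\inc(P)\ge d^2-12d$.
\item If $d$ is sufficiently large, then $\inc(P)\ge d^2$. Equality holds if and only if $P$ contains a copy of $S_d$ and every element outside this copy is comparable with all elements of $P$.
\end{enumerate}
\end{thm}

Next we determine the dimension of dense random graph orders. Logarithms are natural unless a base is shown.

\begin{thm}\label{thm:random}
Suppose that $p\ge 1/\log n$ and $\lambda\to\infty$. Then a.a.s.
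\begin{equation}\label{eq:random}
\dim P_{\G(n,p)}=\lambda+O\Big(\log\lambda+\frac{\log(2/p)\log\log n}{\theta}\Big).
\end{equation}
In particular,
\begin{enumerate}[(a)]
\item if $0<p<1$ is fixed, then a.a.s.\ $\dim P_{\G(n,p)}=\lambda+O(\log\log n)$;
\item if $(\log\log n)^4/\log n\ll p\le 1-n^{-o(1)}$, then a.a.s.\ $\dim P_{\G(n,p)}=(1+o(1))\lambda$.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} Part (b) covers the whole range of Theorem~\ref{thm:BB}(a), and most of the range between the two parts of that theorem. Theorem~\ref{thm:random} does not follow from Theorem~\ref{thm:extremal}. A set of $d^2$ pairs on $O(d)$ vertices can be chosen in $e^{\Theta(d^2)}$ ways, which can ruin a union bound when $p$ is constant. It is therefore important that the incomparable pairs supplied by Theorem~\ref{thm:decomposition} are described by a bounded number of vertex sets (see Lemma~\ref{lem:witness}).
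\smallskip

Some lower bound on $d$ is needed in Theorem~\ref{thm:extremal}(b), since $f(2)=1$. We have not tried to optimise the one that our proof gives.

\begin{question}
What is the least $d_0$ such that $f(d)=d^2$ for all $d\ge d_0$? Is $\dim P_{\G(n,p)}$ a.a.s.\ asymptotic to $\lambda$ as soon as $p\gg1/\log n$?
\end{question}

\section{Proof of Theorem~\ref{thm:decomposition}}

Let $v=w(D)$ and $u=w(U)$. Partition $D$ and $U$ into chains as in Theorem~\ref{thm:GrK}, and let $s_D$ and $s_U$ be the numbers of singles. By duality we may assume that $s_D\ge s_U$. Put
\[
r=\min\Big\{u-s_U,\ \Big\lfloor\frac{s_D-s_U}{2}\Big\rfloor\Big\},\qquad t=u+v-s_U-r .
\]
Then $t=\max\{v,\lceil (w_2(D)+w_2(U))/2\rceil\}\le k+1/2$. If $t\ge a$, the theorem holds with $\ell=0$ by Lemma~\ref{lem:flags}(b), so assume that $t<a$.

We \emph{reserve} the $s_U$ one-element chains of $U$ and any $r$ of its other chains. Each reserved chain will share a flag with a single of $D$. We say that $z\in A$ is \emph{placed} in a flag when $D[z]$ or $\oU[z]$ is added to it. Every element of $A$ will be placed at most once.
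\smallskip

\noindent{\em Step 1: pairs between $D$ and $U$.}
Create the flag $\Gamma^\uparrow$ for each chain $\Gamma$ of $D$ with $|\Gamma|\ge2$, and the flag $\Gamma^\downarrow$ for each unreserved chain $\Gamma$ of $U$.

Now take the reserved chains $\Gamma$ one at a time. Suppose that some unused single $x$ of $D$ is incomparable with some $y\in\Gamma$. Choose such $x$ and $y$ with $y$ as high as possible, and create the flag
\[
\{D[y']:\ y'\in\Gamma,\ y'\le y\}\cup\{\oU[x]\}.
\]
Declare $x$ used, and delete the elements $y'\le y$ from $\Gamma$. If there is no such $x$, leave $\Gamma$ unchanged.

Suppose that $b_0$ reserved chains become empty, and that $b_1$ are shortened but stay nonempty. Note that $b_1\le r$. Let $X$ be the set of unused singles of $D$. Let $\Y$ be the family of nonempty reserved chains as they now stand, let $Y$ be their union, and let $Y_0=\{y:\{y\}\in\Y\}$. By construction,
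\begin{equation}\label{eq:XY}
X<Y .
\end{equation}
Put $\rho=|\Y|=s_U+r-b_0$ and $e=|X|-\rho$. Since $|X|=s_D-b_0-b_1$, we have $e=s_D-s_U-r-b_1\ge r-b_1\ge0$. At most $r$ members of $\Y$ have more than one element, and hence
\begin{equation}\label{eq:rho}
0\le \rho-b_1\le |Y_0|+e .
\end{equation}
The number of flags created so far is $(v-s_D)+(u-s_U-r)+b_0+b_1=t-|X|$.
\smallskip

\noindent{\em Step 2: placing elements at the ends of these flags.}
Let $W_0$ consist of
\begin{itemize}
\item the top element of each chain of $D$ with at least two elements;
\item the used singles of $D$;
\item the bottom element of each unreserved chain of $U$;
\item the original bottom element of each of the $b_1$ shortened chains.
\end{itemize}
Then $|W_0|=t-|X|+b_1\le t<a$. For $x\in W_0\cap D$, the set $\oU[x]$ is the largest member of its flag, so we may add $\oU[z]$ for any one $z\in A$ with $z>x$. For $y\in W_0\cap U$, the set $D[y]$ is the smallest member of its flag, so we may add $D[z]$ for any one $z\in A$ with $z<y$.

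Take a maximum matching between $W_0$ and $A$ in the comparability graph, say of size $|W_0|-\ell$, and place the matched elements of $A$ in this way. Some $W\subseteq W_0$ has exactly $|W|-\ell$ neighbours in $A$. Let $A'$ be the set of the other elements of $A$. Then $W\parallel A'$, and
\[
|W||A'|-\ell a=|W|(a-|W|+\ell)-\ell a=(|W|-\ell)(a-|W|)\ge0 .
\]
So $\ell$, $W$ and $A'$ have the required properties, and it remains to bound the dimension. The set $Z$ of elements of $A$ not yet placed satisfies
\begin{equation}\label{eq:Z}
|Z|=(a-t+\ell)+e+(\rho-b_1).
\end{equation}

\noindent{\em Step 3: forming couples.}
Greedily build a matching $M$ between $X\cup Y_0$ and $Z$ in the incomparability graph, stopping when it has $\rho-b_1$ edges or is maximal. Call $M$ \emph{full} if it has $\rho-b_1$ edges. For the rest of this section ``matched'' refers to $M$, and $z_x\in Z$ denotes the partner of a matched $x\in X\cup Y_0$.

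We choose $X'\subseteq X$ with $|X'|=\rho$, and a bijection $x\mapsto\Gamma_x$ from $X'$ to $\Y$. We call $(x,\Gamma_x)$ a \emph{couple}. It is of the \emph{first kind} if $x$ is matched, and of the \emph{second kind} if $\Gamma_x=\{y\}$ with $y$ matched. We require the following.
\begin{enumerate}[(C1)]
\item No couple is of both kinds.
\item If $M$ is full, then $X'$ contains every matched element of $X$.
\item If $M$ is not full, then in each couple of the first kind, $\Gamma_x=\{y\}$ with $y$ unmatched.
\end{enumerate}
If $M$ is full, such a choice exists because $|M|\le\rho$. Otherwise, let the $e$ elements of $X\setminus X'$ include as many matched elements as possible. By~\eqref{eq:rho}, at most $|Y_0|$ elements of $X'\cup Y_0$ are then matched. Hence the matched elements of $X'$ can be coupled with unmatched elements of $Y_0$.

We call the following incomparable pairs \emph{lost}:
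\begin{itemize}
\item in a couple of the first kind, each $(z_x,y)$ with $y\in\Gamma_x$ and $y\parallel z_x$;
\item in a couple $(x,\{y\})$ of the second kind, the pair $(x,z_y)$ if $x\parallel z_y$.
\end{itemize}
Permuting the chains among the couples of the first kind preserves (C1)--(C3). So does permuting the elements $x$ among the couples of the second kind. We choose both permutations to minimise the number of lost pairs.
\smallskip

\noindent{\em Step 4: the remaining flags.}
For each $x\in X\setminus X'$ create the flag $\{\oU[x]\}$. By~\eqref{eq:nest}, any one $z\in A$ can be placed in it: add $D[z]$ if $z\parallel x$, and add $\oU[z]$ if $z>x$.

If $M$ is not full, place $z_x$ in this flag whenever $x$ is matched. If $M$ is full, then by~\eqref{eq:Z} exactly $(a-t+\ell)+e$ elements of $Z$ are unmatched. Place $e$ of them in the $e$ flags just created. Place the others two at a time in $\lceil(a-t+\ell)/2\rceil$ new flags of the form $\{D[z],\oU[z']\}$, the last of which may have only one member.

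The partners of the matched elements of $X'\cup Y_0$ will be placed in the flags of their couples, using $D[z_x]$ for the first kind and $\oU[z_y]$ for the second. Counting these, let $A_1$ be the set of $z\in A$ placed using $D[z]$, let $A_2$ be the set placed using $\oU[z]$, and let $A_0=A\setminus(A_1\cup A_2)$.

If $M$ is full, then $A_0=\emptyset$. Otherwise $M$ is maximal and $A_0$ is the unmatched part of $Z$. In that case every unmatched element of $X\cup Y_0$ is comparable with all of $A_0$. By (C3), in both cases each couple satisfies
\begin{equation}\label{eq:A0}
A_0\setminus U[x]\subseteq D[y]\qquad\text{for all }y\in\Gamma_x .
\end{equation}

Let $K=D\cup A_2$. For a couple $(x,\Gamma_x)$, put $K_x=K\cup\{z_x\}$ if it is of the first kind, $K_x=K\setminus\{z_y\}$ if it is of the second kind, and $K_x=K$ otherwise. By~\eqref{eq:A0}, the down-sets
\begin{equation}\label{eq:couple}
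(K_x\cup A_0)\setminus U[x]\qquad\text{and}\qquad K_x\cup D[y]\quad(y\in\Gamma_x)
\end{equation}
form a flag. For the first kind, $D[z_x]$ is contained in all of these sets, because $z_x\in K_x$ and $z_x\parallel x$. For the second kind, $\oU[z_y]$ contains all of them, because $z_y\notin K_x$ and $z_y\parallel y$. So we can place $z_x$ or $z_y$ as promised.

Finally, add the two basic flags. We now have at most $t+\lceil(a-t+\ell)/2\rceil+2$ flags.

\begin{claim}\label{claim:reverse}
These flags reverse every ordered incomparable pair that is not lost.
\end{claim}

\begin{claim}\label{claim:lost}
The lost pairs can be reversed by two further flags.
\end{claim}

By these claims and Lemma~\ref{lem:flags}(a),
\[
\dim P\le\frac{a+t+\ell+1}{2}+4\le\frac{a+k+\ell}{2}+5,
\]
which is the assertion of the theorem. We finish by proving the two claims.

\begin{proof}[Proof of Claim~\ref{claim:reverse}]
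Let $\alpha\parallel\beta$. If $\alpha\in(D\setminus X')\cup A_2$, then $\oU[\alpha]$ belongs to one of the flags. If $\beta\in(U\setminus Y)\cup A_1$, then $D[\beta]$ does. Assume that neither holds. Because of the basic flags, we may also assume that $\alpha\in D$ or $\beta\in U$. Hence $\alpha\in X'$ or $\beta\in Y$, and by~\eqref{eq:XY} exactly one of these holds.

{\em Case 1: $\alpha\in X'$.} Then $\beta\in K\cup A_0$. The first set in~\eqref{eq:couple}, with $x=\alpha$, reverses $(\alpha,\beta)$ unless $\beta\in K\setminus K_\alpha$. In that event the couple is of the second kind and $(\alpha,\beta)$ is lost.

{\em Case 2: $\beta\in\Gamma_x$ for some $x\in X'$.} Then $\alpha\notin K$. The set $K_x\cup D[\beta]$ reverses $(\alpha,\beta)$ unless $\alpha\in K_x\setminus K$. In that event the couple is of the first kind and $(\alpha,\beta)$ is lost.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:lost}]
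Let $(x_i,\Gamma_i)$, $1\le i\le m$, be the couples of the first kind that contain lost pairs, and write $z_i=z_{x_i}$. The elements of $\Gamma_i$ incomparable with $z_i$ form an initial segment of $\Gamma_i$. Let $y_i$ be the highest of them. Draw an arc $i\to j$ if $z_i<y_j$.

If $i\to j$, then fewer elements of $\Gamma_j$ are incomparable with $z_i$ than with $z_j$. If there were a directed cycle, giving $\Gamma_j$ to $x_i$ for each of its arcs $i\to j$ would therefore reduce the number of lost pairs. So the digraph is acyclic, and we may number the couples so that $i\to j$ implies $i<j$. The down-sets
\[
I_j=D[y_1]\cup\cdots\cup D[y_j]\qquad(1\le j\le m)
\]
form a flag. Since $z_j\notin I_j$, the set $I_j$ reverses all lost pairs of the $j$th couple.

For the couples of the second kind, apply the same argument in the dual poset to the one-element chains $\{x\}$, and take complements of the resulting sets.
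\end{proof}

\section{Proof of Theorem~\ref{thm:extremal}}

\subsection{Witnesses: proof of part (a)}

Consider a tuple $(A,B_1,B_2,B_3,B_4,W,A')$ of sets, each of size at most $2d$, such that $A,B_1,\ldots,B_4$ are pairwise disjoint, $A'\subseteq A$ and $W\cap A=\emptyset$. Its \emph{pairs} are the unordered pairs that lie inside one of $A,B_1,\ldots,B_4$, together with those that join $W$ to $A'$. We call the tuple a \emph{$d$-witness} if it has at least $d^2-12d$ pairs. Part (a) is immediate from the next lemma.

\begin{lemma}\label{lem:witness}
Every poset of dimension at least $d$ contains a $d$-witness all of whose pairs are incomparable.
\end{lemma}

\begin{proof}
We may assume that $d>12$. Let $A$ be a maximum antichain, so that $a\ge d$, and put $j=2d-10-a$. If $j\le0$, take $2d-10$ elements of $A$ and let the other six sets be empty. This suffices, as $\binom{2d-10}{2}=2d^2-21d+55\ge d^2-12d$.

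Suppose that $j\ge1$, and let $k,\ell,W,A'$ be as in Theorem~\ref{thm:decomposition}. Then $k+\ell\ge j$ and $j\le a<2d$. By the definition of $k$, the set $D\cup U$ contains either one antichain of size $k$, or four disjoint antichains of total size $2k$. Call these $B_1,\ldots,B_4$, allowing empty sets. In both cases
\begin{equation}\label{eq:B}
\sum_{i=1}^4\binom{|B_i|}{2}\ge\frac{k^2-2k}{2}.
\end{equation}
Let $\eta=\max\{j-k,0\}\le\ell$. We have
\[
\frac{k^2-2k}{2}+\ell a\ge\frac{j^2-2j}{2}+\frac{\eta^2}{2}.
\]
For $k\ge j$ this holds by monotonicity. For $k<j$ it holds because
\[
\frac{k^2-2k}{2}+\eta a-\frac{j^2-2j}{2}=\eta\Big(a+1-\frac{j+k}{2}\Big)\ge\frac{\eta^2}{2}.
\]
Moreover, $(a^2+j^2)/2=(d-5)^2+(a-d+5)^2$ and $a/2+j\le 2d-10$. Hence the number of pairs of our tuple is at least
\begin{equation}\label{eq:count}
\frac{a^2-a}{2}+\frac{j^2-2j}{2}+\frac{\eta^2}{2}\ \ge\ d^2-12d+(a-d)^2+\frac{\eta^2}{2}.
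\end{equation}
All seven sets have size at most $a<2d$, so the tuple is a $d$-witness.
\end{proof}

\subsection{The exact bound: proof of part (b)}

In this subsection asymptotic notation refers to $d\to\infty$. We use three lemmas. The first shows that a poset with few incomparable pairs has a second large antichain.

\begin{lemma}\label{lem:stability}
Suppose that $\dim P=d$ and $\inc(P)\le d^2$, and let $A$ be a maximum antichain. Then $a=d+o(d)$ and $\max\{w(D),w(U)\}\ge d-o(d)$.
\end{lemma}

The second removes all error terms when $P$ is close to being bipartite.

\begin{lemma}\label{lem:nearbipartite}
Let $A$ be a maximum antichain of $P$, and let $v=w(D)\ge100$. Suppose that $a\le1.01v$, that $w(U)\le0.01v$, and that there are at most $10^{-4}v^2$ cross pairs. Suppose also that $D$ has a partition into $v$ chains with at least $0.99v$ singles. Then $\dim P\le v$.
\end{lemma}

The third locates the standard example.

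\begin{lemma}\label{lem:standard}
Let $\dim P=d\ge20$, let $A$ be a maximum antichain, and let $B\subseteq D$ be an antichain. If at most $d$ incomparable pairs lie neither inside $A$ nor inside $B$, then $P$ contains $S_d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}(b)]
Suppose that $\dim P=d$ is large and $\inc(P)\le d^2$. By Lemma~\ref{lem:stability} and duality, we may assume that $a$ and $v=w(D)$ are both $d+o(d)$. Let $B\subseteq D$ be an antichain of size $v$.

The antichains $A$ and $B$ contain $d^2-o(d^2)$ pairs, so only $o(d^2)$ other pairs are incomparable. Hence there are $o(d^2)$ cross pairs, and both $w(U)$ and $w(D\setminus B)$ are $o(d)$. It follows that $w_2(D)\le v+2w(D\setminus B)=v+o(d)$. So the partition of $D$ given by Theorem~\ref{thm:GrK} has $v-o(d)$ singles.

Lemma~\ref{lem:nearbipartite} now gives $d\le v\le a$. Thus at most $d^2-2\binom d2=d$ incomparable pairs lie neither inside $A$ nor inside $B$. By Lemma~\ref{lem:standard}, $P$ contains $S_d$. This copy already has $d^2$ incomparable pairs, so $\inc(P)=d^2$ and there are no others. The converse in the statement about equality is clear.
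\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:stability}}

Since $\binom a2\le d^2$, we are in the case $j\ge1$ of the proof of Lemma~\ref{lem:witness}, whose notation we keep. By~\eqref{eq:count}, both $a-d$ and $\eta$ are $O(\sqrt d)$. Hence $k\ge d-O(\sqrt d)$. By~\eqref{eq:B}, the antichains $A,B_1,\ldots,B_4$ contain at least $d^2-O(d^{3/2})$ pairs, and so $|W||A'|=O(d^{3/2})$. Also, at most $12d$ incomparable pairs are not pairs of the witness.

Let $S$ consist of the smaller of $W$ and $A'$, together with all elements that lie in more than $\sqrt d$ of the incomparable pairs outside the witness. Then $|S|=O(d^{3/4})$. We work in $P^*=P[V\setminus S]$, with parts $D^*=D\setminus S$, $A^*=A\setminus S$ and $U^*=U\setminus S$. It has at most $12d$ cross pairs, and each element is in at most $\sqrt d$ of them.

If $x\in D^*$ and $y\in U^*$ were incomparable, then every element of $A^*$ would be incomparable with $x$ or with $y$. This is impossible since $|A^*|>2\sqrt d$. Thus $D^*<U^*$.

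Partition $D^*$ and $U^*$ into at most $w(D)$ and $w(U)$ chains, respectively. Let $\Gamma$ be a chain of $D^*$ with top $x$, and let $\Delta$ be a chain of $U^*$ with bottom $y$. Say that they \emph{clash} if some $z\in A^*$ is incomparable with both $x$ and $y$. If they do not clash, then $\oU[x]\subseteq D[y]$ in $P^*$, and so $\Gamma^\uparrow\cup\Delta^\downarrow$ is a flag.

A clash is determined by a cross pair $xz$ and a second cross pair at $z$, so there are at most $12d^{3/2}$ clashes. Greedily pair up chains that do not clash. At the end, every leftover chain of $D^*$ clashes with every leftover chain of $U^*$. Hence one of the two sides has only $O(d^{3/4})$ leftover chains. Give each leftover chain its own flag, and add the two basic flags restricted to $P^*$. This shows that
\[
\dim P^*\le\max\{w(D),w(U)\}+O(d^{3/4}).
\]
By Lemma~\ref{lem:flags}(c), $d\le\dim P^*+2|S|$, and the lemma follows. \qed

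\subsubsection{Proof of Lemma~\ref{lem:nearbipartite}}

Start with the $v$ flags $\Gamma^\uparrow$, one for each chain of the given partition of $D$. We modify them without changing their number.

Take a maximal matching between the singles of $D$ and the set $U$ in the incomparability graph. For each of its edges $xy$, with $x\in D$, add $D[y]$ to the flag of $x$. Every element of $A$ is incomparable with $x$ or with $y$, so each edge accounts for at least $a\ge v$ cross pairs of its own. The matching therefore has at most $0.01v$ edges, and the set $T$ of singles that it misses has size at least $0.98v$. By maximality,
\begin{equation}\label{eq:T}
\text{if $y\in U$ is incomparable with an element of $T$, then $D[y]$ is in a flag.}
\end{equation}

Let $u=w(U)$, so that $u+2\le0.03v$. The \emph{degree} of $z\in A$ is the number of elements of $T$ incomparable with $z$. Fewer than $0.01v$ elements of $A$ have degree greater than $0.01v$.

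Go through $A$ in order of decreasing degree. If the current $z$ is incomparable with a still unassigned $x\in T$, assign $x$ to $z$ and add $D[z]$ to the flag of $x$. Stop early if only $u+2$ elements of $T$ are left unassigned. Let $A_1$ be the set of elements of $A$ that received an assignment, and let $X$ be a set of $u+2$ unassigned elements of $T$.

If we did not stop early, then $X<A\setminus A_1$, and we put $A_2=\emptyset$. If we did, then $|A_1|\ge0.95v$, and $A_1$ contains every element of degree greater than $0.01v$. In this case put $A_2=A\setminus A_1$. We have $|A_2|\le0.06v$, and each $z\in A_2$ is above at least $0.94v$ assigned elements of $T$. So we can choose distinct assigned elements $x<z$ for the various $z\in A_2$, and add $\oU[z]$ to the flag of $x$. In both cases, every element of $A$ that is incomparable with an element of $X$ lies in $A_1\cup A_2$.

Let $K=D\cup A_2$, and replace the flag of each $x\in X$ by $\{K\setminus U[x],\,K\}$. Partition $U$ into $u$ chains. For each of these chains $\Delta$, extend a different one of the new flags by the sets $K\cup D[y]$, $y\in\Delta$. Extend the last two new flags by adding the elements of $A\setminus A_2$ to $K$ one at a time, in opposite orders.

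Let $\alpha\parallel\beta$. If $\alpha\in K\setminus X$ or $\beta\in A_1$, then $\oU[\alpha]$ or $D[\beta]$ is in a flag. Assume otherwise.

{\em Case 1: $\alpha\in X$.} Then $\beta\in K$ or $\beta\in U$. The pair is reversed by $K\setminus U[\alpha]$ in the first case, and by~\eqref{eq:T} in the second.

{\em Case 2: $\alpha\notin K$.} The pair is reversed by $K$ if $\beta\in K$, by $K\cup D[\beta]$ if $\beta\in U$, and by one of the last two flags if $\beta\in A\setminus A_2$.

Hence $\dim P\le v$. \qed

\subsubsection{Proof of Lemma~\ref{lem:standard}}

Let $L$ be a linear extension that lists the blocks
\[
D[B]\setminus B,\quad B,\quad D\setminus D[B],\quad A,\quad U
\]
in this order. Let $L'$ be obtained from $L$ by reversing the order inside $B$ and inside $A$. Let $F$ be the set of ordered incomparable pairs $(\alpha,\beta)$, lying neither inside $A$ nor inside $B$, such that $\alpha$ precedes $\beta$ in $L$. Then $|F|\le d$, and $L$ and $L'$ reverse all ordered incomparable pairs outside $F$.

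Say that $(\alpha,\beta)$ and $(\alpha',\beta')$ \emph{conflict} if $\alpha\le\beta'$ and $\alpha'\le\beta$. Two pairs that do not conflict are reversed by one flag: if $\alpha\not\le\beta'$, take $\{D[\beta'],D[\beta']\cup D[\beta]\}$.

Suppose that $(\alpha_i,\beta_i)$, $1\le i\le m$, conflict with one another, where $m\ge3$. Then they form a copy of $S_m$. Indeed, $\alpha_i\le\alpha_j$ with $i\ne j$ would give $\alpha_i\le\beta_i$. So the $\alpha_i$ are distinct and form an antichain, and the same is true of the $\beta_i$. Also, $\alpha_i=\beta_j$ would give $\alpha_h\le\alpha_i$ for any $h\notin\{i,j\}$.

Remove two non-conflicting members from $F$ as many times as possible, say $\nu$ times. Then $d\le2+|F|-\nu$, so $\nu\le2$. The remaining $m=|F|-2\nu\ge d-4$ members $(\alpha_i,\beta_i)$ conflict with one another, and $F$ has at most four other members.

If the antichain $\{\alpha_1,\ldots,\alpha_m\}$ were contained in neither $A$ nor $B$, it would contribute at least $m-1>4$ other members to $F$. The same holds for the $\beta_i$. Since $\alpha_1<\beta_2$, it follows that all the $\alpha_i$ are in $B$ and all the $\beta_i$ are in $A$.

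Call $(\alpha_i,\beta_i)$ \emph{isolated} if it shares no element with another member of $F$. There are at least $m-8\ge8$ isolated pairs. Their existence forces $D\setminus D[B]=\emptyset$, since an element $x$ of this set would satisfy $\alpha_i<x<\beta_i$ for an isolated pair. So the blocks $B$ and $A$ are adjacent in $L$ and in $L'$. In either order we may therefore reverse an isolated pair by moving its two elements to the boundary between these blocks, with $\beta_i$ immediately before $\alpha_i$. The result is still a linear extension.

Take any six isolated pairs. Make three linear extensions from $L$ in this way, one for each of the first three pairs, and three from $L'$ for the other three. Any two elements of $P$ avoid one of the first three pairs and one of the last three. Hence these six extensions reverse everything that $L$ and $L'$ reverse, as well as six members of $F$. Using one flag for each other member of $F$, we get $d\le|F|$, and so $|F|=d$.

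If two members of $F$ did not conflict, we could choose the six isolated pairs to be different from both of them and obtain $d\le|F|-1$. So all $d$ members of $F$ conflict with one another, and they form a copy of $S_d$. \qed

\section{Random graph orders: proof of Theorem~\ref{thm:random}}

In this section $P=P_{\G(n,p)}$. For an interval $J\subseteq[n]$, the suborder $P[J]$ depends only on the edges inside $J$. Note that $\theta\ge p\ge1/\log n$, and hence $\lambda\le\log n$.

Part (a) is immediate from~\eqref{eq:random}. In part (b) we have $\lambda\to\infty$, and
\[
\frac{\log(2/p)\log\log n}{\theta\lambda}=O\Big(\frac{(\log\log n)^2}{\sqrt{p\log n}}\Big)=o(1).
\]
So it suffices to prove the two bounds in~\eqref{eq:random}.

\subsection{Lower bound}

The lower bound in Theorem~\ref{thm:BB}(a) is not precise enough here. We instead find a standard example whose relations pass through a small middle layer, using the usual binary covering of those relations by complete bipartite graphs.

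Let
\[
m=\lceil\log_2\lambda\rceil,\qquad \delta=\Big(4+\frac{2\log(1/p)}{\theta}\Big)m,\qquad d=\lfloor\lambda-\delta\rfloor .
\]
Since $\delta$ is within the error term of~\eqref{eq:random}, we may assume that $d\ge m$, and it suffices to show that a.a.s.\ $\dim P\ge d$. Fix distinct words $c_1,\ldots,c_d\in\{0,1\}^m$. Label a block of $2d+2m$ consecutive vertices, in order, by $x_1,\ldots,x_d$, then $z_{s,b}$ for $s\in[m]$ and $b\in\{0,1\}$, and then $y_1,\ldots,y_d$. Consider the following event in $\G(n,p)$:
\begin{itemize}
\item each of the three groups is an independent set;
\item $x_iz_{s,b}$ is an edge if and only if $c_i(s)=b$;
\item $z_{s,b}y_i$ is an edge if and only if $c_i(s)\ne b$;
\item $x_iy_i$ is not an edge, for every $i$.
\end{itemize}
On this event, $x_i$ is below $y_j$ in $P$ exactly when $i\ne j$, so $P$ contains $S_d$. The event has probability
\[
q^{d^2+\binom{2m}{2}}(pq)^{2dm}\ \ge\ e^{-\theta d(d+\delta)}\ \ge\ e^{-\theta\lambda(\lambda-\delta)}=n^{-1}e^{\theta\delta\lambda}\ \ge\ n^{-1}e^{2\lambda},
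\]
where the last step uses $\theta\delta\ge2\log(1/(pq))\ge2$. There are at least $n/(5\lambda)$ disjoint blocks, and their events are independent. Since $e^{2\lambda}/\lambda\to\infty$, a.a.s.\ one of them occurs. \qed

\subsection{Upper bound}

For constant $p$, the order is cut into short pieces by elements that are comparable with everything; see~\cite{ABBJ}. For small $p$ such elements are too rare. In the spirit of~\cite{GK}, we first set aside an exceptional set, here one of small width. Let $h=(4/p)\log(2/p)$.

\begin{lemma}\label{lem:local}
There is an integer $\Lambda=O(\log^4n)$, with $\Lambda\to\infty$, such that a.a.s.
\[
\dim P\le2h+\max_J\dim P[J],
\]
where $J$ ranges over the intervals of $\Lambda$ consecutive vertices.
\end{lemma}

We first complete the proof of Theorem~\ref{thm:random}. Let
\[
\gamma=12+\frac{14\log(\Lambda+1)}{\theta},\qquad d=\lceil\lambda+\gamma+1\rceil .
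\]
An interval $J$ contains at most $(\Lambda+1)^{14d}$ $d$-witnesses, because a witness consists of seven sets of size at most $2d$. An incomparable pair of $P$ is a non-edge of $\G(n,p)$. So by Lemma~\ref{lem:witness}, the probability that $\dim P[J]\ge d$ for some $J$ is at most
\[
n(\Lambda+1)^{14d}q^{d^2-12d}=\exp\big(\theta\lambda^2-\theta d(d-\gamma)\big)\le e^{-\theta\gamma}\le(\Lambda+1)^{-14}=o(1).
\]
Thus a.a.s.\ $\dim P\le\lambda+\gamma+2h+2$. Clearly $\gamma=O(1+\log\log n/\theta)$. The same estimate holds for $h$, since $h=O(1)$ if $p\ge1/2$, while $\theta\le2p$ if $p\le1/2$. This proves the upper bound in~\eqref{eq:random}. \qed

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $g=\lceil3p^{-2}\log n\rceil+1=O(\log^3n)$. Two vertices whose labels differ by at least $g$ have a common neighbour between them, except with probability at most $(1-p^2)^{g-1}\le n^{-3}$. So we may assume that all such pairs are comparable.

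Fix a vertex $y$, and expose the vertices after it one by one. When $U[y]$ has $j$ elements so far, the next vertex fails to join it with probability $q^j$. Hence the expected number of later vertices incomparable with $y$ is at most
\[
\sum_{j\ge1}\frac{q^j}{1-q^j}=\sum_{j\ge1}\frac{q^{j/2}}{2\sinh(j\theta/2)}\le\sum_{j\ge1}\frac{q^{j/2}}{j\theta}=\frac1\theta\log\frac{1}{1-\sqrt q}\le\frac1p\log\frac2p=\frac h4 .
\]
By symmetry, the same bound holds for the earlier vertices.

Split $[n]$ into consecutive blocks of $4g+1$ vertices, ignoring an incomplete last block. Call a block \emph{good} if its midpoint is incomparable with at most $h$ elements of the block. The blocks are good independently, and by Markov's inequality each is good with probability at least $1/2$. So a.a.s.\ every run of $\lceil2\log n\rceil$ consecutive blocks contains a good one.

Let $S$ be the set of elements that are incomparable with the midpoint of some good block. Each of them is within distance $g$ of that midpoint. Thus $S$ has at most $h$ elements in each block and contains no midpoint, and elements of $S$ in different blocks are comparable. It follows that $w(S)\le h$.

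In $P[[n]\setminus S]$, the midpoint of each good block is comparable with every element. These midpoints cut the suborder into pieces, each lying entirely below the next, so its dimension is the largest dimension of a piece. Every piece is contained in an interval of $\Lambda=(4g+1)(\lceil2\log n\rceil+2)$ vertices. The lemma now follows from Lemma~\ref{lem:flags}(c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M.~H. Albert and A.~M. Frieze, Random graph orders, {\em Order} 6 (1989), 19--30.

\bibitem{ABBJ} N. Alon, B. Bollob\'as, G. Brightwell and S. Janson, Linear extensions of a random partial order, {\em Ann. Appl. Probab.} 4 (1994), 108--123.

\bibitem{BE} A.~B. Barak and P. Erd\H{o}s, On the maximal number of strongly independent vertices in a random acyclic directed graph, {\em SIAM J. Algebraic Discrete Methods} 5 (1984), 508--514.

\bibitem{BHKPTW} C. Bir\'o, P. Hamburger, H.~A. Kierstead, A. P\'or, W.~T. Trotter and R. Wang, Random bipartite posets and extremal problems, arXiv:2003.07935.

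\bibitem{BHPT} C. Bir\'o, P. Hamburger, A. P\'or and W.~T. Trotter, Forcing posets with large dimension to contain large standard examples, {\em Graphs Combin.} 32 (2016), 861--880.

\bibitem{BB} B. Bollob\'as and G. Brightwell, The dimension of random graph orders, in {\em The Mathematics of Paul Erd\H{o}s II}, Springer, 1997; second edition, 2013, 47--68.

\bibitem{DM} B. Dushnik and E.~W. Miller, Partially ordered sets, {\em Amer. J. Math.} 63 (1941), 600--610.

\bibitem{EKT} P. Erd\H{o}s, H.~A. Kierstead and W.~T. Trotter, The dimension of random ordered sets, {\em Random Structures Algorithms} 2 (1991), 253--275.

\bibitem{GK} P. Gao and A. Kumar, The dimension of sparse and co-sparse random graph orders, arXiv:2504.19029.

\bibitem{GrK} C. Greene and D.~J. Kleitman, The structure of Sperner $k$-families, {\em J. Combin. Theory Ser. A} 20 (1976), 41--68.

\bibitem{GMNS} C. Groenland, R. Montgomery, R. Nenadov and L. Sauermann, Poset dimension and maximum comparability degree, arXiv:2609.17344.

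\bibitem{Hir} T. Hiraguchi, On the dimension of orders, {\em Sci. Rep. Kanazawa Univ.} 4 (1955), 1--20.

\bibitem{Ore} O. Ore, Graphs and matching theorems, {\em Duke Math. J.} 22 (1955), 625--639.

\bibitem{Tro75} W.~T. Trotter, Inequalities in dimension theory for posets, {\em Proc. Amer. Math. Soc.} 47 (1975), 311--316.

\bibitem{Tro94} W.~T. Trotter, Progress and new directions in dimension theory for finite partially ordered sets, in {\em Extremal Problems for Finite Sets}, Bolyai Soc. Math. Stud. 3, 1994, 457--477.

\end{thebibliography}

\end{document}
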